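\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb N}
\newcommand{\Sp}{\mathbb S}
\newcommand{\U}{\mathcal U}
\newcommand{\HH}{\mathcal H}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\conv}{\operatorname{conv}}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lema}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\title{When is super weak compactness a metric property?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{super weakly compact sets, uniform embeddings, bi-Lipschitz equivalence of convex sets, type}
\subjclass[2020]{46B80, 46B20, 46B50}

\begin{document}

\begin{abstract}
Lancien and Raja characterized super weak compactness by the non embeddability of trees and graphs. Their embeddings must be Lipschitz for a Minkowski functional, so the criterion depends on the linear structure. We determine when a purely metric criterion is available. In a space of non trivial type, a bounded set fails to be relatively super weakly compact if and only if one fixed countable metric space embeds uniformly into its convex hull. This equivalence fails in every other Banach space. In general, no bi-Lipschitz invariant criterion exists: there is a super weakly compact convex subset of $L^1$ which is bi-Lipschitz equivalent to a closed convex set containing a linear copy of the unit ball of $L^1$. In suitable separable spaces, such an equivalence is induced by homeomorphisms of the whole space with distortion arbitrarily close to one.
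\end{abstract}

\maketitle

\section{Background}

Super weak compactness plays for bounded sets the role that super-reflexivity plays for Banach spaces. Super-reflexivity can be read off the metric of the space, and this paper is about the corresponding question for sets. Banach spaces are real, $L^1$ stands for $L^1[0,1]$, and $\U$ is a fixed free ultrafilter on $\N$. We refer to \cite{AK} for type, spreading models and other standard material.

\begin{defi}
A bounded set $L\subset X$ is \emph{relatively super weakly compact} (relatively SWC) if its ultrapower $L^\U$ is relatively weakly compact in $X^\U$. It is \emph{SWC} if it is also weakly closed.
\end{defi}

The notion comes from \cite{Raja,CCWZ}. A basic example is the image of the unit ball of a Hilbert space under an operator. Tu \cite{Tu} proved that the closed convex hull of a relatively SWC set is SWC. Using this and the work of Causey and Dilworth \cite{CD} on operators, Lancien and Raja extended to sets the characterizations of super-reflexivity of Bourgain \cite{Bou}, Baudier \cite{Bau}, and Johnson and Schechtman \cite{JS}.

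\begin{theo}[{\cite[Theorems 5.1 and 5.4]{LR}}]\label{LR}
Let $L\subset X$ be bounded and let $|\cdot|_K$ be the Minkowski functional of its closed absolutely convex hull. Let $(M_n,d_n)$ be the family of binary trees, of diamond graphs or of Laakso graphs. Then $L$ is not relatively SWC if and only if there are $\theta>0$ and maps $f_n:M_n\to X$ such that
\[
\|f_n(s)-f_n(t)\|\ge\theta d_n(s,t),\qquad |f_n(s)-f_n(t)|_K\le d_n(s,t)\qquad(s,t\in M_n).
\]
The family may be replaced by the infinite binary tree.
\end{theo}

Two norms occur in this statement, as is stressed in \cite[Remark 5.2]{LR}, and the second condition cannot be checked in the metric space $(K,\|\cdot\|)$. Passing to a convex hull is unavoidable, because an SWC set and a non SWC set can be isometric \cite[Remark 6.7]{LR}. This leaves the question whether the norm metric of a \emph{convex} set decides its super weak compactness. We answer it for uniform and for bi-Lipschitz equivalence.

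For whole spaces the situation is better understood. Kalton \cite{Kal}, following Raynaud \cite{Ray}, showed that a space of non trivial type whose ball embeds uniformly into a reflexive (resp.\ super-reflexive) space is reflexive (resp.\ super-reflexive). Our positive results adapt their method to arbitrary bounded sets. More recently, Basset, Lancien and Proch\'azka \cite{BLP} proved that the ordinal index measuring the height of the separated dyadic trees in the ball of a separable space is a bi-Lipschitz invariant of the space. On the negative side, the preprints \cite{OAI,Tan} give separable spaces which are Lipschitz equivalent but not isomorphic; we do not use them. We know of no earlier example of two bi-Lipschitz equivalent bounded closed convex sets of which exactly one is weakly compact.

The paper is organized as follows. Section \ref{spreading} introduces a countable metric space $\Sp$. In section \ref{removing} we remove the Minkowski functional from Theorem \ref{LR}: a bounded set fails to be relatively SWC exactly when $\Sp$ embeds uniformly into its convex hull or the set contains the $\ell_1^n$'s uniformly (Theorem \ref{main}). In section \ref{type} we show that the metric condition alone suffices in $X$ if and only if $X$ has non trivial type (Theorem \ref{iff}). Section \ref{construction} contains the main construction, which shows that the $\ell_1^n$ alternative cannot be traded for any bi-Lipschitz invariant. For every $\eps>0$, a $(1+\eps)$-bi-Lipschitz self-homeomorphism of some separable space maps a convex set containing the ball of $L^1$ onto a convex SWC set (Theorem \ref{counter}). In section \ref{Lone} we place both sets inside $L^1$ (Theorem \ref{inL1}).

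\section{Application of spreading sequences}\label{spreading}

Let $(e_i)$ be the canonical basis of $c_{00}$, and put $\|c\|_\Sigma=\max_m|\sum_{i\le m}c_i|$. Let $P_n$ be the finite set of probability vectors supported in $\{1,\dots,n\}$ whose coordinates are multiples of $1/n$.

\begin{defi}
The space $(\Sp,\rho)$ is the disjoint union of the sets $P_n$, with $\rho(a,b)=\|a-b\|_\Sigma$ if $a,b$ lie in the same $P_n$, and $\rho(a,b)=1$ otherwise.
\end{defi}

A \emph{uniform embedding} is an injection which is uniformly continuous together with its inverse. The space $\Sp$ contains rescaled versions of Kalton's interlacing graphs, and the next proof is his argument \cite{Kal}, carried out in an ultrapower.

\begin{prop}\label{obstruction}
The space $\Sp$ does not embed uniformly into any relatively SWC set.
\end{prop}

\begin{proof}
Suppose that $F:\Sp\to W$ is such an embedding. Choose $\alpha>0$ and $k\in\N$ so that $\|F(a)-F(b)\|\ge\alpha$ when $\rho(a,b)=1$, and $\|F(a)-F(b)\|\le\alpha/3$ when $\rho(a,b)\le1/k$. For $A=\{n_1<\dots<n_k\}\subset\N$, the vector $\frac1k\sum_{i\in A}e_i$ belongs to $P_{kn}$ for all large $n$. The images of these points under $F$ define an element $f(A)$ of $W^\U$. Let $B=\{m_1<\dots<m_k\}$. Then $\|f(A)-f(B)\|\ge\alpha$ if $n_k<m_1$, whereas $\|f(A)-f(B)\|\le\alpha/3$ if $n_1<m_1<n_2<\dots<n_k<m_k$.

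Since $W^\U$ is relatively weakly compact, the iterated weak limit $y=\lim_{n_1,\U}\cdots\lim_{n_k,\U}f(A)$ exists. Let $g(A)$ be a norm one functional which norms $f(A)-y$. For $A$ and $B$ interlaced as above,
\[
\|f(A)-y\|\le\alpha/3+\langle g(A),f(B)-y\rangle .
\]
Take limits along $\U$ in $m_k,n_k,\dots,m_1,n_1$, in this order. At each step only one side of the bracket varies, and it is replaced by its weak or weak$^*$ limit. So the bracket tends to $0$, and $\lim_{n_1,\U}\cdots\lim_{n_k,\U}\|f(A)-y\|\le\alpha/3$. We can therefore find $A$ and $B$ with $n_k<m_1$ such that $f(A)$ and $f(B)$ are both at distance less than $\alpha/2$ from $y$. This is a contradiction.
\end{proof}

A seminorm $N$ on $c_{00}$ is \emph{spreading} if $N(\sum c_ie_i)=N(\sum c_ie_{n_i})$ whenever $n_1<n_2<\cdots$. We set
\[
d_i=e_{2i-1}-e_{2i},\qquad\gamma_m=N(d_1+\dots+d_m),
\]
and we write $u<v$ if the support of $u$ precedes that of $v$. Parts (a) and (b) below rest on the averaging technique of Brunel and Sucheston \cite{BS}.

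\begin{lema}\label{spread}
Let $N$ be a spreading seminorm and let $c\in c_{00}$ satisfy $\sum c_i=0$.
\begin{itemize}
\item[(a)] Deleting terms from a sum $\sum a_id_i$ does not increase $N$. Moreover, either $\gamma_m=o(m)$ or $N$ is equivalent to the $\ell_1$ norm.
\item[(b)] If $N(u-v)\ge\theta$ for all probability vectors $u<v$, then $N(c)\ge\theta\|c\|_\Sigma$.
\item[(c)] If $\alpha,\beta\ge0$ and $\gamma_m\le\alpha m+\beta$ for all $m$, then $N(c)\le\frac\alpha2\|c\|_1+2\beta\|c\|_\Sigma$.
\end{itemize}
\end{lema}

\begin{proof}
Note that $N\le N(e_1)\|\cdot\|_1$. Consider a vector $b'+b+b''$ with $b'<b<b''$. After moving $b''$ far to the right, we can translate $b$ by $0,1,\dots,R-1$ without changing the value of $N$. The average of these translates is within $O(1/R)$, in $\ell_1$, of $(\sum b_i)u$, where $u$ is the uniform probability on an interval lying between $b'$ and the new $b''$. So, up to an arbitrarily small error, replacing $b$ by $(\sum b_i)u$ does not increase $N$. With $b=a_id_i$ this gives the first assertion of (a). Applying it in turn to the two parts of $c$ on either side of an integer $m$ gives (b).

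The sequence $(\gamma_m)$ is subadditive. If it is not $o(m)$, there is $r>0$ with $\gamma_m\ge rm$ for all $m$. For $a_i\ge0$, averaging the vectors $\sum_ia_id_{i+l}$ over $0\le l<R$ and letting $R\to\infty$ yields $N(\sum a_id_i)\ge r\sum a_i$. By deleting terms we get, for arbitrary signs,
\[
\tfrac r2\|a\|_1\le N\Big(\sum a_id_i\Big)\le2N(a).
\]
This completes (a).

For (c), put $F(i)=\sum_{l\le i}c_l$ and $h=\|c\|_\Sigma$. Then $c=\sum_iF(i)(e_i-e_{i+1})$ and $F=\int_0^h(1_{\{F>t\}}-1_{\{-F>t\}})\,dt$. If $\{\pm F>t\}$ consists of $m_\pm(t)$ maximal intervals, the sum of the vectors $e_i-e_{i+1}$ over this set has seminorm $\gamma_{m_\pm(t)}$, where $\gamma_0=0$. Hence $N(c)\le\int_0^h(\alpha m_++\alpha m_-+2\beta)\,dt$. Finally, $\|c\|_1$ is the total variation of $F$, with $F(0)=0$, and this equals $2\int_0^h(m_++m_-)\,dt$.
\end{proof}

\section{Removing the Minkowski functional}\label{removing}

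We say that a bounded set $L$ \emph{contains the $\ell_1^n$'s uniformly} if there is $\theta>0$ such that, for every $n$, some $x_1,\dots,x_n\in L$ satisfy $\|\sum a_ix_i\|\ge\theta\sum|a_i|$ for all scalars $a_i$. This never happens in a space of non trivial type.

We shall use James' theorem \cite{Jam}, in the form given in \cite[Theorem 3.1]{LR}. It says that a bounded set which is not relatively weakly compact contains a sequence $(u_i)$ such that, for some $\theta>0$ and all $k$, the distance between $\conv\{u_i:i\le k\}$ and $\conv\{u_i:i>k\}$ is at least $\theta$.

\begin{theo}\label{main}
A bounded subset $L$ of a Banach space $X$ fails to be relatively SWC if and only if at least one of the following holds:
\begin{itemize}
\item[(a)] $\Sp$ embeds uniformly into $(\conv(L),\|\cdot\|)$;
\item[(b)] $L$ contains the $\ell_1^n$'s uniformly.
\end{itemize}
If $X$ has type $p>1$ and $L$ is not relatively SWC, there are $F:\Sp\to\conv(L)$ and $M\ge1$ such that
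\[
M^{-1}\rho(a,b)\le\|F(a)-F(b)\|\le M\rho(a,b)^{1-1/p}\qquad(a,b\in\Sp).
\]
\end{theo}

\begin{proof}
If (a) holds, then $L$ is not relatively SWC, by Proposition \ref{obstruction} and Tu's theorem. If (b) holds, then $L^\U$ contains a sequence equivalent to the basis of $\ell_1$, with the same conclusion.

Assume now that $L$ is not relatively SWC and that (b) fails. Apply James' theorem to $L^\U$, and let $N$ be the spreading seminorm generated by a subsequence of the resulting sequence. It satisfies the hypothesis of Lemma \ref{spread}(b) for some $\theta>0$. Moreover, for each $n$ there are $x^n_1,\dots,x^n_n\in L$ such that
\begin{equation}\label{approx}
\Big|\,\Big\|\sum_{i\le n}c_ix_i^n\Big\|-N(c)\Big|\le\frac\theta{4n}\|c\|_1\qquad(c\in\mathbb R^n).
\end{equation}
As (b) fails, $N$ is not equivalent to the $\ell_1$ norm, and so $\gamma_m=o(m)$. Thus for each $\alpha>0$ there is $\beta_\alpha\ge0$ with $\gamma_m\le\alpha m+\beta_\alpha$ for all $m$. By Lemma \ref{spread}, for $a,b\in P_n$,
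\begin{equation}\label{modulus}
\theta\rho(a,b)\le N(a-b)\le\inf_{\alpha>0}\big(\alpha+2\beta_\alpha\rho(a,b)\big).
\end{equation}
The right-hand side tends to $0$ with $\rho(a,b)$, uniformly in $n$. Put $g_n(a)=\sum a_ix_i^n\in\conv(L)$. Distinct points of $P_n$ are at distance at least $1/n$, so \eqref{approx} and \eqref{modulus} give
\[
\tfrac12N(a-b)\le\|g_n(a)-g_n(b)\|\le\tfrac32N(a-b).
\]

The set $L$ is not relatively compact, so it contains an $r$-separated sequence $(y_n)$ for some $r>0$. Choose $t\in(0,1)$ with $(1-t)r-t\operatorname{diam}L\ge r/2$, and define $F(a)=(1-t)y_n+tg_n(a)$ for $a\in P_n$. The images of different pieces are at distance at least $r/2$. Hence $F$ is a uniform embedding into $\conv(L)$, and it satisfies the linear lower estimate.

Suppose finally that $X$ has type $p>1$. By Lemma \ref{spread}(a), $\gamma_m\le2N(\sum_{i\le m}\pm d_i)$ for every choice of signs. Averaging over the signs and using \eqref{approx}, we get $\gamma_m\le Bm^{1/p}$ for some constant $B$. For every $h>0$ we have $m^{1/p}\le h^{1-1/p}m+h^{-1/p}$. Lemma \ref{spread}(c), with $h=\rho(a,b)$, then gives $N(a-b)\le3B\rho(a,b)^{1-1/p}$.
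\end{proof}

\section{Relation to type}\label{type}

The spaces in which alternative (b) can be dropped admit an exact description.

\begin{theo}\label{iff}
For a Banach space $X$ the following are equivalent:
\begin{itemize}
\item[(i)] $X$ has non trivial type;
\item[(ii)] a bounded set $L\subset X$ fails to be relatively SWC if and only if $\Sp$ embeds uniformly into $\conv(L)$;
\item[(iii)] every bounded closed convex subset of $X$ which embeds uniformly into an SWC subset of some Banach space is SWC;
\item[(iv)] every bounded closed convex subset of $X$ which is uniformly homeomorphic to a convex SWC set is SWC.
\end{itemize}
\end{theo}

For the last implication we shall apply the Mazur map to a suitable sequence. Given nonzero vectors $x_i\in2B_X$, let $q(a)=\max_\pm\|\sum\pm a_ix_i\|$, which is a lattice norm on $c_{00}$. The property we need is
\begin{equation}\label{cu}
\forall\eps>0\ \exists\delta>0:\quad\|a\|_1\le2\ \text{ and }\ \Big\|\sum a_ix_i\Big\|\le\delta\ \Longrightarrow\ q(a)\le\eps .
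\end{equation}
This is the convex unconditionality of Argyros, Mercourakis and Tsarpalias. They proved that every normalized weakly null sequence has a subsequence satisfying \eqref{cu}; see \cite{AMT}.

\begin{lema}\label{select}
If $X$ has trivial type, there is a sequence of nonzero vectors in $2B_X$ which contains the $\ell_1^n$'s uniformly and satisfies \eqref{cu}.
\end{lema}

\begin{proof}
Suppose first that some bounded sequence in $X$ generates a spreading model equivalent to the basis of $\ell_1$. If it has a subsequence equivalent to that basis, we are done. Otherwise Rosenthal's theorem gives a weakly Cauchy subsequence $(y_i)$. The normalized differences of $y_{2i-1}$ and $y_{2i}$, for large $i$, are weakly null, and all their subsequences contain the $\ell_1^n$'s uniformly. So the theorem of \cite{AMT} applies.

Suppose now that there is no such spreading model. By Pisier's theorem, every finite codimensional subspace of $X$ contains $2$-isomorphic copies of all the $\ell_1^n$. Mazur's construction then gives sets $L_n\subset B_X$ with $|L_n|=n$ such that $\|\sum_{y\in L_n}a_yy\|\ge\frac12\sum|a_y|$, and whose spans form a decomposition with coordinate projections of norm at most $4$. By \emph{refining} $(L_n)$ we mean passing to a subsequence, and then to subsets whose cardinalities tend to infinity.

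Any finite colouring $\chi$ of the tuples $(y_1,\dots,y_k)$, with $y_i\in L_{n_i}$ and $n_1<\dots<n_k$, is constant on some refinement. For $k=1$ this is the pigeonhole principle. For $k>1$, keep $L_1$ and refine the later sets, by induction, so that $(\chi(y,y_2,\dots,y_k))_{y\in L_1}$ does not depend on $y_2,\dots,y_k$. Among the refined sets keep one with at least two elements, refine the later ones in the same way, and continue. In the end $\chi$ depends only on $y_1$, and the case $k=1$ applies.

By a diagonal argument we may thus assume that $|L_n|=n$ and that, for every $m$, the numbers
\[
\Big\|\sum_{i=1}^{2m}(-1)^iy_i\Big\|\qquad(y_i\in L_{n_i},\ m\le n_1<\dots<n_{2m})
\]
lie in an interval of length $1$. Select one vector from each $L_n$, and let $N$ be a spreading model of this sequence. The numbers above are at most $\gamma_m+1$, and $\gamma_m=o(m)$ by Lemma \ref{spread}(a).

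Match $n$ elements of $L_{2n-1}$ with $n$ elements of $L_{2n}$, and let $D_n$ be the set of the $n$ differences. Let $(x_i)$ enumerate $\bigcup_nD_n$. Projecting onto the span of $L_{2n-1}$ gives
\begin{equation}\label{blocks}
\Big\|\sum_ia_ix_i\Big\|\ge\frac18\sum_{x_i\in D_n}|a_i|\qquad(n\in\N),
\end{equation}
so $(x_i)$ contains the $\ell_1^n$'s uniformly.

Let $\Gamma_k$ be the supremum of the norms of the signed sums of at most $k$ vectors taken from distinct sets $D_n$. Separate such a sum according to the signs. After discarding at most $2m$ terms from each part, cut the rest into consecutive groups of $m$ terms, all with $n\ge m$. This gives $\Gamma_k\le(k/m)(\gamma_m+1)+8m$ for every $m$, whence $\Gamma_k=o(k)$.

Now let $\|a\|_1\le2$ and $\|\sum a_ix_i\|\le1/(4k)$. By \eqref{blocks}, $a$ has mass at most $2/k$ on each $D_n$. Therefore each vector $\frac k2\sum\pm a_ix_i$ is a convex combination of the signed sums defining $\Gamma_k$. Thus $q(a)\le2\Gamma_k/k$, which proves \eqref{cu}.
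\end{proof}

\begin{proof}[Proof of Theorem \ref{iff}]
Theorem \ref{main} gives (i)$\Rightarrow$(ii), Proposition \ref{obstruction} gives (ii)$\Rightarrow$(iii), and (iii)$\Rightarrow$(iv) is trivial.

Assume that (i) fails and take $(x_i)$ from Lemma \ref{select}. Its closed absolutely convex hull $C$ is not SWC. Let $Y$ be the completion of $c_{00}$ under the norm $\|b\|_Y=q(b^2)^{1/2}\le\sqrt2\|b\|_2$. The closure $K$ of $B_{\ell_2}\cap c_{00}$ in $Y$ is convex and SWC. For $b,b'\in B_{\ell_2}\cap c_{00}$, the vectors $a=b|b|$ and $a'=b'|b'|$ satisfy, coordinatewise,
\[
\tfrac12(b-b')^2\le|a-a'|\le|b-b'|(|b|+|b'|).
\]
The Cauchy--Schwarz inequality for $q$ gives $\frac12\|b-b'\|_Y^2\le q(a-a')\le2\sqrt2\|b-b'\|_Y$. Together with \eqref{cu}, this shows that $b\mapsto\sum b_i|b_i|x_i$ extends to a uniform homeomorphism from $K$ onto $C$. So (iv) fails.
\end{proof}

\section{Lipschitz images of super weakly compact sets}\label{construction}

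The Mazur map is not bi-Lipschitz. One might therefore still hope for a bi-Lipschitz criterion valid in all spaces, as there is for super-reflexivity. The next result rules this out.

\begin{theo}\label{counter}
For every $\eps>0$ there are a separable Banach space $X$, bounded closed symmetric convex sets $C,K\subset X$, and a bijection $\Phi:X\to X$ such that:
\begin{itemize}
\item[(a)] $\Phi$ and $\Phi^{-1}$ are $(1+\eps)$-Lipschitz, and $\Phi(C)=K$;
\item[(b)] $K$ is SWC, and is even contained in the image of the unit ball of a Hilbert space under an operator;
\item[(c)] $C$ contains the image of $B_{L^1}$ under a linear isometry.
\end{itemize}
\end{theo}

The elements of $X$ will be functions with one coordinate normed as in $L^1$ and a sequence of further coordinates. The $j$-th of these is normed as in $L^1$ above a height $w_j$, and as in $L^2$ below it. The map moves a value of size $s$ from the first coordinate to one for which $w_j$ is a small multiple of $s$. This barely changes distances, but the resulting functions are bounded in a weighted $L^2$ space. The idea of following a path of linear maps, with a parameter given by the size of the vector, goes back to John's logarithmic spiral \cite{John} and to Ribe \cite{Ribe}. Here it is applied to each value of a function separately.

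Fix $0<\eta\le1/100$ and put
\[
\Lambda=e^{\pi/\eta^2},\qquad w_0=0,\qquad w_j=\eta^2\Lambda^{j-2},\qquad I_j=[\Lambda^{j-1},\Lambda^j]\qquad(j\ge1).
\]
Let $H_0,H_1,\dots$ be copies of the complex space $\ell_2$; the complex structure is used only to build a path of unitaries. Let $\HH=\bigoplus_{j\ge0}H_j$ and $\HH_+=\bigoplus_{j\ge1}H_j$ be the Hilbert sums, with norm $|\cdot|$. Set $W_j=H_0\oplus H_j\oplus H_{j+1}$. Observe that
\begin{equation}\label{window}
w_k\le\eta^2s\qquad\text{for }s\in I_j\text{ and }k\in\{0,j,j+1\}.
\end{equation}

\begin{lema}\label{path}
There is a norm continuous path of unitary operators $U_s:\HH\to\HH_+$, $s\ge1$, with the following properties. For $s\in I_j$, $U_s$ maps $W_j$ onto $H_j\oplus H_{j+1}$ and is the identity on $W_j^\perp$. On each $I_j$, the paths $U_s$ and $U_s^{-1}$ are $C^1$, with derivatives of norm at most $\eta^2/s$.
\end{lema}

\begin{proof}
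Let $V_j:\HH\to\HH_+$ be a unitary which maps $H_0\oplus H_j$ onto $H_j$ and is the identity on the other summands. Then $V_j^{-1}V_{j+1}$ is the identity on $W_j^\perp$. By the spectral theorem it equals $e^{iA_j}$, where $A_j$ is self-adjoint, vanishes on $W_j^\perp$ and has norm at most $\pi$. For $s\in I_j$ put $U_s=V_j\exp\big(i(\log_\Lambda s-j+1)A_j\big)$.
\end{proof}

For $z=(z_j)\in\HH$, $s\ge1$ and $\tau>0$, define
\[
p_s(z)^2=\sum_{j\ge0}\frac{s\,|z_j|^2}{\max(s,w_j)},\qquad|z|_\tau^2=\sum_{j\ge0}\frac{|z_j|^2}{\tau+w_j}.
\]
The function $s\mapsto p_s(z)/\sqrt s$ is continuous and non increasing. We may therefore set
\[
\sigma(z)=\min\{s\ge1:p_s(z)\le s\},\qquad\phi(z)=U_{\sigma(z)}z.
\]
Note that $p_s(z)\le s$ for every $s\ge\sigma(z)$. Note also that, for $s\geq 1$,
\begin{equation}\label{level}
\sigma(z)=s\iff p_s(z)=s,\ \text{ or }\ s=1\text{ and }p_1(z)\le1 .
\end{equation}
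Finally, let
\[
Q=\{z\in\HH:|z_j|\le\Lambda^j\text{ for all }j\ge1\}.
\]
No restriction is imposed on $z_0$.

\begin{lema}\label{basic}
\begin{itemize}
\item[(a)] The map $\phi$ is a bijection from $\HH$ onto $\HH_+$, with inverse $y\mapsto U_{\sigma(y)}^{-1}y$. It preserves $|\cdot|$ and $\sigma$, and $\phi(Q)=Q\cap\HH_+$.
\item[(b)] If $s=\sigma(z)\ge t=\sigma(z')$, then $s-t\le2p_s(z-z')$.
\item[(c)] If $s\ge t\ge\sigma(z)$, then $|(U_s-U_t)z|\le\eta^2(s-t)$. The same holds for the inverse operators when $z\in\HH_+$.
\item[(d)] For every $\tau>0$, $\sigma(z)\le1+\tau+2|z|_\tau^2$.
\end{itemize}
\end{lema}

\begin{proof}
(a) For $s\in I_j$, \eqref{window} shows that the weights defining $p_s$ are equal to $1$ on $W_j$. Hence $p_s(U_sz)=p_s(z)$. By \eqref{level}, $U_s$ maps the level set $\{\sigma=s\}$ of $\HH$ onto that of $\HH_+$. This gives all the assertions but the last. If $\sigma(z)=s\in I_j$, the coordinates $j$ and $j+1$ of both $z$ and $\phi(z)$ have norm at most $p_s(z)\le s\le\Lambda^j$. Their other coordinates of positive index agree. Thus $z\in Q$ if and only if $\phi(z)\in Q$.

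(b) We may assume $s>t$, so that $p_s(z)=s$. Then use $p_s(z')\le\sqrt{s/t}\,p_t(z')\le\sqrt{st}\le(s+t)/2$ and the triangle inequality.

(c) For $r\in I_j$, the derivative $U_r'$ vanishes on $W_j^\perp$. So $|U_r'z|\le\eta^2p_r(z)/r\le\eta^2$ when $r\ge\sigma(z)$. Integrate over $[t,s]$. The argument for the inverses is identical.

(d) If $s=\sigma(z)>\max(1,\tau)$, then $s=p_s(z)^2/s=\sum|z_j|^2/\max(s,w_j)\le2|z|_\tau^2$.
\end{proof}

In particular, $\sigma$, $\phi$ and $\phi^{-1}$ are continuous. The key estimate is the following.

\begin{lema}\label{fibre}
If $z,z'\in\HH$ and $\tau\ge\eta\max(\sigma(z),\sigma(z'))$, then
\[
(1+\eta)^{-1}|z-z'|_\tau\le|\phi(z)-\phi(z')|_\tau\le(1+\eta)|z-z'|_\tau .
\]
\end{lema}

\begin{proof}
Let $s=\sigma(z)\ge t=\sigma(z')$, with $s\in I_j$. By \eqref{window}, $\tau\le\tau+w_k\le(1+\eta)\tau$ for $k\in\{0,j,j+1\}$. Therefore
\begin{equation}\label{frozen}
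|U_s^{\pm1}v|_\tau\le\sqrt{1+\eta}\,|v|_\tau\qquad\text{whenever }\tau\ge\eta s.
\end{equation}
Also $\min(1,s/w_k)\le\eta^{-1}\min(1,\tau/w_k)\le2\eta^{-1}\tau/(\tau+w_k)$ for all $k$, so $p_s(v)\le\sqrt{2\tau/\eta}\,|v|_\tau$. Lemma \ref{basic}(b) and (c) now give
\[
|(U_s-U_t)z'|_\tau\le\tau^{-1/2}\eta^2(s-t)\le2\sqrt2\,\eta^{3/2}|z-z'|_\tau\le\tfrac\eta2|z-z'|_\tau .
\]
Since $\phi(z)-\phi(z')=U_s(z-z')+(U_s-U_t)z'$, the upper estimate follows. As $\phi$ preserves $\sigma$, the same computation for $\phi^{-1}$ gives the lower one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
\emph{The space.} For $f$ in the Bochner space $L^1(\HH)=L^1([0,1],\HH)$, put
\begin{equation}\label{norm}
\|f\|^2=\inf\Big\{\int_0^1|f(\omega)|_{\tau(\omega)}^2\,d\omega:\ \tau>0\text{ measurable},\ \int_0^1\tau\le1\Big\}.
\end{equation}
The function $(z,\tau)\mapsto|z|_\tau^2$ is jointly convex, so $\|\cdot\|^2$ is convex and $\|\cdot\|$ is a seminorm. Taking $\tau$ proportional to $|f|+r$ and letting $r\to0$ gives $\|f\|\le\|f\|_1$. The Cauchy--Schwarz inequality gives $\|f_j\|_1\le\sqrt{1+w_j}\,\|f\|$ for each $j$. So $\|\cdot\|$ is a norm, and it coincides with $\|\cdot\|_1$ on $L^1(H_0)$. Let $X$ be the completion, regarded as a real space, and let $X_+$ be the closure of $L^1(\HH_+)$ in $X$. Both are separable. We record that
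\begin{equation}\label{scale}
\|f\|^2\le M\int|f|_\tau^2\qquad\text{if }\tau>0,\ M\ge1\text{ and }\int\tau\le M,
\end{equation}
as is seen by using $\tau/M$ in \eqref{norm}.

\emph{The map on the unit ball.} By Lemma \ref{basic}(a), $\Psi_1f=\phi\circ f$ defines a bijection from $L^1(\HH)$ onto $L^1(\HH_+)$. By Lemma \ref{basic}(d),
\begin{equation}\label{four}
\int\sigma(f)\le4\qquad\text{if }\|f\|\le1.
\end{equation}
Let $\|f\|,\|g\|\le1$ and let $\tau$ be admissible in \eqref{norm}. The function $\tilde\tau=\tau+\eta(\sigma(f)+\sigma(g))$ has integral at most $1+8\eta$, and Lemma \ref{fibre} applies to it at every point. With $\kappa=(1+\eta)\sqrt{1+8\eta}$, \eqref{scale} gives
\[
\|\Psi_1f-\Psi_1g\|^2\le\kappa^2\int|f-g|_{\tilde\tau}^2\le\kappa^2\int|f-g|_\tau^2 .
\]
The same inequality holds with the two differences exchanged. Taking infima over $\tau$,
\begin{equation}\label{ball}
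\kappa^{-1}\|f-g\|\le\|\Psi_1f-\Psi_1g\|\le\kappa\|f-g\|\qquad(\|f\|,\|g\|\le1).
\end{equation}

\emph{The map on the whole space.} For $\lambda\ge1$ put $\Psi_\lambda f=\lambda\Psi_1(f/\lambda)$. This map satisfies \eqref{ball} on the ball of radius $\lambda$. Let $\|f\|\le\lambda\le\mu$, let $z=f(\omega)$, and set $s=\sigma(z/\lambda)\ge t=\sigma(z/\mu)$. By Lemma \ref{basic}(c) and (b),
\[
|(U_s-U_t)z|\le\mu\eta^2(s-t)\le2\mu\eta^2p_s(z/\lambda-z/\mu)\le2\eta^2(\mu-\lambda)s.
\]
Integrating and using \eqref{four}, we obtain $\|\Psi_\lambda f-\Psi_\mu f\|\le8\eta^2(\mu-\lambda)$.

Define $\Psi f=\Psi_{\lambda(f)}f$, where $\lambda(f)=\max(1,\|f\|)$. If $\lambda(f)\le\lambda(g)=\mu$, then $\Psi f-\Psi g$ differs from $\Psi_\mu f-\Psi_\mu g$ by at most $8\eta^2\|f-g\|$. Hence, for all $f,g\in L^1(\HH)$,
\[
(\kappa^{-1}-8\eta^2)\|f-g\|\le\|\Psi f-\Psi g\|\le(\kappa+8\eta^2)\|f-g\|.
\]
Given $h\in L^1(\HH_+)$, the functions $\Psi_\lambda^{-1}h$ have pointwise norm $|h|$. By dominated convergence they depend continuously on $\lambda$. So the bounded continuous function $\lambda\mapsto\max(1,\|\Psi_\lambda^{-1}h\|)$ has a fixed point in $[1,\infty)$, which shows that $h$ is in the range of $\Psi$. Consequently $\Psi$ extends to a bi-Lipschitz bijection from $X$ onto $X_+$, with the same constants.

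\emph{The sets.} Let
\[
C=\{f\in L^1(\HH):\ f\in Q\text{ a.e.},\ \|f\|_1\le1\},\qquad K_0=C\cap L^1(\HH_+).
\]
These are symmetric convex subsets of $B_X$. The set $C$ contains the unit ball of $L^1(H_0)$, which gives (c). On $C$ we have $\Psi=\Psi_1$, so $\Psi(C)=K_0$ by Lemma \ref{basic}(a).

Let $G$ be the Hilbert space of sequences $(f_j)_{j\ge1}$, with $f_j\in L^2(H_j)$, such that $\|f\|_G^2=\sum_j\|f_j\|_2^2/w_j<\infty$. On the dense subspace $G\cap L^1(\HH_+)$ we have $\|f\|\le\|f\|_G$, so the identity extends to an operator $J:G\to X$. For $0\ne z\in Q\cap\HH_+$,
\[
\sum_{j\ge1}\frac{|z_j|^2}{\Lambda^j}\le\sum_{j\ge1,\ \Lambda^j\le|z|}\Lambda^j+\sum_{\Lambda^j>|z|}\frac{|z_j|^2}{|z|}\le3|z|.
\]
Thus $\|f\|_G^2\le3\Lambda^2/\eta^2$ for $f\in K_0$. Moreover, $K_0$ is closed in $G$, by passing to almost everywhere convergent subsequences and using Fatou's lemma. So $K_0$ is the image under $J$ of a weakly compact convex subset of $G$, and it is SWC in $X$. In particular $K_0$ is closed, and hence so is $C=\Psi^{-1}(K_0)$.

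Finally, let $Tf=U_1\circ f$. Using \eqref{frozen} and \eqref{scale} with $\tau+\eta$ in place of $\tau$, we see that $T$ extends to a linear isomorphism from $X$ onto $X_+$ with $\|T^{\pm1}\|\le1+\eta$. For $\eta$ small enough, $\Phi=T^{-1}\Psi$ and $K=T^{-1}(K_0)$ have all the required properties.
\end{proof}

\section{An example in $L^1$}\label{Lone}

By Theorem \ref{iff}, the ambient space of a set such as $C$ must have trivial type. We now show that $L^1$ itself, which is finitely representable in every space of trivial type, already contains an example.

\begin{theo}\label{inL1}
There are two bi-Lipschitz equivalent bounded closed symmetric convex subsets of $L^1$ such that one is SWC and the other contains the image of $B_{L^1}$ under a linear isometry.
\end{theo}

\begin{proof}
We keep the notation of the previous section, with $\eta=1/100$, and change only the norm. Let $Z$ be the Banach space of sequences of functions $f=(f_j)_{j\ge0}$ for which
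\[
\|f\|_*=\inf\Big\{\sum_{j\ge0}\|a_j\|_1+\|b\|_G:\ f=a+b,\ b\in G\Big\}<\infty ,
\]
where $b_0=0$ for $b\in G$. The estimates on $K_0$ show that $C$ is bounded in $Z$ and that $K_0$ is SWC in $Z$. On $Z\cap L^1(\HH)$ we have $\|\cdot\|\le\|\cdot\|_*$. Neither norm increases when a measurable set of values $f_j(\omega)$ is replaced by zero.

Suppose that $h\in L^1(\HH)$ has at most five nonzero coordinates at each point. We claim that $\|h\|_*\le5\|h\|$. Given an admissible $\tau$, put $a_j=h_j1_{\{w_j\le\tau\}}$ and $b=h-a$. Then $\|b\|_G^2\le2\int|h|_\tau^2$ and, pointwise, $\sum_j|a_j|\le\sqrt5\,|a|\le\sqrt{10\tau}\,|h|_\tau$. The claim follows from the Cauchy--Schwarz inequality, since $\sqrt2+\sqrt{10}<5$.

Let $f,g\in C$, $d=f-g$ and $e=\Psi f-\Psi g$. The map $\phi$ changes at most three coordinates, one of them being the coordinate $0$. So the set $A=\{(\omega,j):d_j(\omega)\ne e_j(\omega)\}$ has at most five elements above each $\omega$. By the claim and \eqref{ball},
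\[
\|e\|_*\le\|1_Ae\|_*+\|1_{A^c}d\|_*\le5\|e\|+\|d\|_*\le(5\kappa+1)\|d\|_* .
\]
The same holds with $d$ and $e$ exchanged. Thus $\Psi:C\to K_0$ is bi-Lipschitz for $\|\cdot\|_*$. In particular $C$ is complete, hence closed in $Z$.

It remains to embed $Z$ linearly into $L^1$. Give $[0,1]\times\N$ the measure $\nu$ which is $w_j$ times Lebesgue measure on $[0,1]\times\{j\}$. The substitution $u(\omega,j)=f_j(\omega)/w_j$ identifies $Z$ with $L^1(H_0)\oplus_1(L^1+L^2)(\nu,\ell_2)$. The second summand embeds by the classical method of independent copies (see \cite{JS89}), which we recall.

Partition $[0,1]\times\N$ into sets of measure one, and let $\xi_n$ be independent random points, uniformly distributed on these sets. Map $u$ to $(u(\xi_n))_n\in L^1(\ell_2(\ell_2))$. Put $Y_n=|u(\xi_n)|$ and $S=(\sum Y_n^2)^{1/2}$. We have $\E S\le\min(\|u\|_1,\|u\|_2)$, so the map has norm at most one on $L^1+L^2$. Conversely, suppose that $\E S=1$. Then $S\le Y_n+S_n$, where $S_n=(\sum_{m\ne n}Y_m^2)^{1/2}$ is independent of $Y_n$ and $\E S_n\le1$. By Jensen's inequality, with the convention $0/0=0$,
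\[
1=\sum_n\E\frac{Y_n^2}S\ge\sum_n\E\frac{Y_n^2}{Y_n+1}\ge\frac12\int\min(|u|,|u|^2)\,d\nu .
\]
Splitting $u$ at $|u|=1$ gives $\|u\|_{L^1+L^2}\le2+\sqrt2$.

Finally, $L^1(\ell_2)$ embeds isometrically into $L^1$ by means of Gaussian variables. We obtain an isomorphic embedding of $Z$ into $L^1$ which is isometric on $L^1(H_0)$. The images of $K_0$ and $C$ are the desired sets.
\end{proof}

\begin{coro}
Among the bounded closed convex subsets of $L^1$, none of the following properties is invariant under bi-Lipschitz equivalence: super weak compactness, weak compactness, the Radon--Nikod\'ym property, the existence of an infinite separated dyadic tree.
\end{coro}

\begin{proof}
Weakly compact convex sets have the Radon--Nikod\'ym property and so contain no infinite separated dyadic tree. The ball $B_{L^1}$ contains such a tree.
\end{proof}

\begin{coro}
A Banach space $X$ has non trivial type if and only if, in every space finitely representable in $X$, each bounded closed convex set which is bi-Lipschitz equivalent to a convex SWC set is SWC.
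\end{coro}

\begin{proof}
Type passes to finitely representable spaces, so Theorem \ref{iff} gives one implication. If $X$ has trivial type, then $L^1$ is finitely representable in $X$ and Theorem \ref{inL1} applies.
\end{proof}

\begin{rema}
The Minkowski functional in Theorem \ref{LR} therefore cannot be removed in general, whatever test spaces one uses. The two sets of Theorem \ref{inL1} admit exactly the same bi-Lipschitz and uniform embeddings. By Theorem \ref{counter}, it does not help to use the position of the set in the ambient space either.
\end{rema}

\begin{rema}
The space in Theorem \ref{counter} depends on $\eps$, and our bound for $K_0$ in $G$ blows up as $\eps\to0$. We do not know whether super weak compactness is invariant under surjective \emph{isometries} between bounded closed convex sets.
\end{rema}

\end{document}
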